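\documentclass[10pt]{article}
\usepackage{amsthm,amsmath,amsfonts,amssymb,mathtools}
\usepackage[margin=0.8in]{geometry}
\usepackage[colorlinks,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fhat}{\widehat{f}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calT}{\mathcal{T}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Assumption-free logistic regression in polynomial time through one-sided leverage scores}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a polynomial-time estimator for logistic regression in dimension $d$ whose expected excess risk, with $n$ observations, is at most a constant times $d\log(en/d)/n$. The bound holds for every distribution and against every parameter vector, with no dependence on the norm of the parameter or of the covariates. This rate is minimax optimal for all $n\geq d\geq 3$. The proof rests on a one-sided version of the leverage score, which retains the trace bound and the rank-one deletion property used in conformal inference with ellipsoids.
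\end{abstract}

\section{Introduction}

Probabilistic classification consists in assigning probabilities to the possible labels of a new observation. Logistic regression is its most common model, and the logarithmic loss its most common criterion. The model is seldom exactly true, and little is usually known about the covariates. One would therefore like a method which predicts almost as well as the best logistic model whatever the distribution of the data, and which can be computed when the dimension is large.

The main obstacle has long been the size of the parameter. Suppose that the covariates have norm at most $r$, and that we compete with parameters of norm at most $B$. The classical bounds of order $d/n$ carry a factor exponential in $Br$, and McMahan and Streeter \cite{MS12} asked whether it could be avoided. Hazan, Koren and Levy \cite{HKL14} showed that no factor polynomial in $Br$ is possible for estimators that stay inside the model. Estimators that leave the model, called \emph{improper}, do better. Bayesian mixtures reach the rate $d\log(Brn)/n$ \cite{KN04,FKLMS18} and can be computed by log-concave sampling (see \cite{DCZ26} for a faster implementation). Methods based on convex optimisation alone have bounds polynomial in $Br$ \cite{JGR20,MG22}. All these bounds become vacuous as $B$ grows. The loss is already visible on the cube $\{-1,1\}^d$, where separation with unit margin may require $\log B$ of order $d\log d$ \cite{Has94}, so that the best of them is quadratic in $d$.

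To state the problem, let $(X,Y)$ take values in $\R^d\times\{-1,1\}$, and set $\sigma(z)=1/(1+e^{-z})$. The risks of a conditional probability $f$ and of a parameter $\theta$ are
\[
\calR(f)=\E[-\log f(Y|X)],\qquad \calR(\theta)=\E[-\log\sigma(Y\ip{\theta}{X})].
\]
Given $n$ independent copies of $(X,Y)$, we look for $\fhat$ such that $\E[\calR(\fhat)]-\inf_{\theta\in\R^d}\calR(\theta)$ is bounded in terms of $n$ and $d$ only. If computation is disregarded, the order $d\log(n)/n$ can be reached \cite{QRZ24}. To the best of our knowledge, whether it can be reached \emph{in polynomial time} has remained open.

We answer this question positively, starting from an idea of Henderson, Mazoyer and Gamboa \cite{HMG24}. These authors build conformal ellipsoids from leverage scores computed on the sample \emph{augmented with the test point}. The scores are then exchangeable, their sum is at most the dimension, and a rank-one formula translates them into statements about the original sample. We show that these three facts survive when the Gaussian measure underlying the Mahalanobis metric is replaced with a log-concave measure which penalises only misclassification. This measure provides both a prior for the parameter and a rule for discarding a few harmful observations.

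Our results (Theorems \ref{thm:main}, \ref{thm:lower} and \ref{thm:time}) may be gathered as follows.

\begin{theorem}\label{thm:intro}
Let $n\geq d\geq1$. There is an explicit randomised estimator $\fhat$ with the following properties.
\begin{itemize}
\item For every distribution on $\R^d\times\{-1,1\}$,
\begin{equation}\label{eq:intro}
\E[\calR(\fhat)]-\inf_{\theta\in\R^d}\calR(\theta)\leq 360\,\frac{d\log(en/d)}{n}.
\end{equation}
\item On rational inputs, a prediction satisfying \eqref{eq:intro} is computed in time polynomial in the length of the input.
\item If $d\geq3$, no estimator satisfies \eqref{eq:intro} for every distribution with a constant smaller than $1/100$ in place of $360$.
\end{itemize}
\end{theorem}

Thus the minimax rate of unconstrained logistic regression is attained in polynomial time. No moment, margin or boundedness condition is needed, the model may be wrong, and the infimum need not be attained. The precision of the data affects the running time but not the risk. The upper bound in fact holds for exchangeable data, and against the best parameter in hindsight.

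Like the method of \cite{HMG24}, ours contains a ridge parameter $\lambda$. Its only purpose is to make our measures integrable when the data are separable. Decreasing $\lambda$ costs nothing in the risk bound, and the running time is polynomial in $\log(1/\lambda)$. We can therefore take $\lambda$ exponentially small, and no tuning is required.

Let us discuss the closest earlier work in more detail. Qian, Rakhlin and Zhivotovskiy \cite{QRZ24} use exponential weights with priors that depend on the covariates. They obtain the norm-free rate $d\log(n)/n$ with an aggregation scheme for which we know no polynomial-time implementation. Their variant based on log-concave sampling has a bound that grows with the margins $\ip{\theta}{X_i}$. Our prior differs from theirs in that it depends on the labels. Mourtada and Ga\"iffas \cite{MG22} add the test point to the sample with each possible label, and use exchangeability together with a trace bound to obtain the rate $(d+B^2r^2)/n$. For least squares, a norm-free analysis through leverage scores goes back to Forster and Warmuth \cite{FW02}. We also use three classical devices: the progressive mixture \cite{Bar87,Cat04,Yan00}, the shrinking argument of Blum and Kalai \cite{BK99}, and the identity between entropy and the expected logarithm of the prior mass of a version space \cite{HKS94}. Our contributions are the one-sided score, with its deletion inequality, and the screening step that it justifies.

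Section \ref{sec:bg} reviews leverage scores and Bayesian mixtures. Section \ref{sec:score} introduces the score and the estimator, and states the main theorem. Optimality is studied in Section \ref{sec:minimax} and the running time in Section \ref{sec:time}. Appendix \ref{app:remarks} contains two side remarks, Appendix \ref{app:lemmas} the technical lemmas, and Appendix \ref{app:proofs} every proof.

\section{Background for leverage scores and Bayesian mixtures}\label{sec:bg}

Let $a_1,\ldots,a_{m+1}$ be exchangeable random vectors of $\R^d$, and let $\lambda>0$. Their ridge leverage scores are $h_i=a_i^\top(\lambda I+\sum_ja_ja_j^\top)^{-1}a_i$. Taking a trace, and then applying the Sherman--Morrison formula, we have
\begin{equation}\label{eq:classical}
\sum_{i=1}^{m+1}h_i\leq d,\qquad a_i^\top\Big(\lambda I+\sum_{j\neq i}a_ja_j^\top\Big)^{-1}a_i=\frac{h_i}{1-h_i}.
\end{equation}
By exchangeability, $\E[h_{m+1}]\leq d/(m+1)$. Hence $a_{m+1}$ falls outside the ellipsoid $\{a:a^\top(\lambda I+\sum_{j\leq m}a_ja_j^\top)^{-1}a\leq1\}$ with probability at most $2d/(m+1)$, whatever the distribution. Up to centring, this is the mechanism that makes the conformal ellipsoids of \cite{HMG24} explicit and bounded.

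Now let $\pi$ be a prior on $\R^d$, and let $(x_t,y_t)$ be a finite sequence of examples. Denote by $\pi_t$ the posterior given the examples that precede $t$, and set $g_t(y|x)=\int\sigma(y\ip{\theta}{x})\,\pi_t(\rmd\theta)$. Bayes' rule gives
\begin{equation}\label{eq:chain}
\prod_tg_t(y_t|x_t)=\int\prod_t\sigma(y_t\ip{\theta}{x_t})\,\pi(\rmd\theta).
\end{equation}
The cumulative loss of the $g_t$ is thus close to that of a parameter $u$ as soon as $\pi$ gives enough mass to parameters that are almost as good as $u$. With a fixed Gaussian prior, the logarithm of this mass depends on $\|u\|$. The ellipsoid above does not remove this dependence, because it controls the covariates and says nothing about $u$.

\section{The one-sided leverage score and main results}\label{sec:score}

\subsection{Notations}

The Euclidean norm is $\|\cdot\|$, logarithms are natural, and $z_\pm=\max(\pm z,0)$. The logistic loss $\ell(z)=-\log\sigma(z)$ is convex, decreasing and $1$-Lipschitz, with
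\begin{equation}\label{eq:loss}
z_-\leq\ell(z)\leq e^{-z},\qquad \ell(z+w)\leq\ell(z)+w_-,\qquad \ell(0)=\log2.
\end{equation}
The training sample is $(X_i,Y_i)_{i\leq n}$, the test pair is $(X_{n+1},Y_{n+1})$, and $A_i\coloneqq Y_iX_i$. We assume that $n\geq d$ and set
\[
\eps\coloneqq\frac{d}{n+1},\qquad m\coloneqq\lfloor n/2\rfloor,\qquad N\coloneqq n+1-m.
\]
Both $m+1$ and $N$ are at least $(n+1)/2$, and $m\leq N$. The function $\varphi(p)\coloneqq p\log(e/p)$ is concave and increasing on $[0,1]$, and is an upper bound for the entropy of a Bernoulli variable with parameter $p$.

\subsection{One-sided leverage score}

The score $h_i$ is the variance of $z_i=\ip{\theta}{a_i}$ when $\theta$ has a density proportional to $\exp(-\lambda\|\theta\|^2/2-\sum_jz_j^2/2)$. In classification, a large positive margin should not be penalised, so we replace the squares with negative parts. For $\lambda>0$ and a family $\bfa=(a_1,\ldots,a_k)$ of vectors of $\R^d$, set
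\begin{equation}\label{eq:G}
G_\bfa(\theta)\coloneqq\lambda\|\theta\|+\sum_{i=1}^k\ip{\theta}{a_i}_-,\qquad \pi_\bfa(\rmd\theta)\propto e^{-G_\bfa(\theta)}\,\rmd\theta.
\end{equation}
The function $G_\bfa$ is convex and positively homogeneous, and $\pi_\bfa$ is a log-concave probability measure. With $\theta\sim\pi_\bfa$ and $z_i=\ip{\theta}{a_i}$, we define the \emph{one-sided leverage score} of $a_i$ as
\begin{equation}\label{eq:omega}
\omega_i\coloneqq\E[(z_i)_-]+\Pb(z_i<0)\,\E[(z_i)_+].
\end{equation}
The next two propositions are the counterparts of the two halves of \eqref{eq:classical}.

\begin{proposition}[Trace bound]\label{prop:trace}
For every family $\bfa$ and every $\lambda>0$, we have $\sum_{i=1}^k\omega_i\leq2d$.
\end{proposition}

\begin{proposition}[Rank-one deletion]\label{prop:deletion}
Let $\bfa\setminus i$ be the family $\bfa$ without its $i$th member. Then
\[
\pi_{\bfa\setminus i}\big(\{\theta:\ip{\theta}{a_i}\leq-1\}\big)\leq44\,\omega_i.
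\]
\end{proposition}

The measures $\pi_\bfa$ and $\pi_{\bfa\setminus i}$ differ by a factor that depends on one linear form only. Proposition \ref{prop:deletion} thus reduces to an inequality for log-concave densities on the line (Lemma \ref{lemma:1d}), which takes the place of the Sherman--Morrison formula. Adding the test point to the sample, we obtain a distribution-free coverage statement.

\begin{proposition}[Coverage of a random half-space]\label{prop:coverage}
Let $a_1,\ldots,a_{m+1}$ be exchangeable and let $\lambda>0$ be fixed. Given these vectors, draw $\theta_0$ from $\pi_{(a_1,\ldots,a_m)}$. Then
\[
\Pb\big(\ip{\theta_0}{a_{m+1}}\leq-1\big)\leq\frac{88\,d}{m+1}.
\]
\end{proposition}

No separability is assumed here. On noisy data, $\pi_\bfa$ concentrates on parameters small enough to make few gross errors. Along directions in which the data are separable, it spreads as far as the ridge allows.

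\subsection{The estimator \texorpdfstring{$\fhat$}{f}: main theorem}

We first choose the ridge parameter. Consider the matrices whose rows form a non-empty, linearly independent subfamily of $(X_1,\ldots,X_{n+1})$, and let $\kappa>0$ be the least of their smallest singular values ($\kappa=1$ if all the $X_i$ vanish). We call $\lambda$ \emph{admissible} if it is a measurable symmetric function of $X_1,\ldots,X_{n+1}$ such that
\begin{equation}\label{eq:admissible}
0<\lambda\leq\frac{\kappa}{d(n+1)}.
\end{equation}
It may depend on the test covariate, but not on the test label. Section \ref{sec:time} gives an explicit choice for rational data. The estimator is built in four steps.
\begin{enumerate}
\item \emph{Prior.} Let $G$ and $\pi$ be given by \eqref{eq:G} for the family $(\eps A_1,\ldots,\eps A_m)$.
\item \emph{Screening.} Draw one vector $\theta_0$ from $\pi$. An index $t>m$ is \emph{retained} if $\eps\ip{\theta_0}{A_t}>-1$.
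\item \emph{Posteriors.} For $t=m+1,\ldots,n+1$, set
\[
\pi_t(\rmd\theta)\propto\pi(\rmd\theta)\prod_{m<s<t,\ s\text{ retained}}\sigma(\ip{\theta}{A_s}).
\]
\item \emph{Prediction.} Let $J=\lceil2/\eps^2\rceil$, draw $\theta_1,\ldots,\theta_J$ independently from $N^{-1}\sum_{t=m+1}^{n+1}\pi_t$, and output
\begin{equation}\label{eq:estimator}
\fhat(y|X_{n+1})\coloneqq\frac{\eps}{2}+\frac{1-\eps}{J}\sum_{j=1}^J\sigma(y\ip{\theta_j}{X_{n+1}}).
\end{equation}
\end{enumerate}
Whether the index $n+1$ is retained matters only in the analysis.

\begin{theorem}\label{thm:main}
Let $(X_i,Y_i)_{i\leq n+1}$ be exchangeable and let $\lambda$ be admissible. Then
\begin{equation}\label{eq:main}
\E\big[-\log\fhat(Y_{n+1}|X_{n+1})\big]\leq\E\bigg[\inf_{\theta\in\R^d}\frac{1}{n+1}\sum_{i=1}^{n+1}\ell(\ip{\theta}{A_i})\bigg]+356\,\varphi(\eps).
\end{equation}
\end{theorem}

For i.i.d.\ data, the first term on the right is at most $\inf_\theta\calR(\theta)$. Since $\varphi(\eps)\leq\varphi(d/n)$, this gives \eqref{eq:intro}.

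\subsection{From the score to the risk bound}

Let $\calT\subset\{m+1,\ldots,n+1\}$ be the set of retained indices. By Proposition \ref{prop:coverage}, only $O(d)$ indices are discarded on average, and each of them costs at most $\log(2/\eps)$ thanks to the first term of \eqref{eq:estimator}. The retained examples are handled through \eqref{eq:chain}. Introduce the polyhedron
\[
\Omega\coloneqq\{\theta\in\R^d:\eps\ip{\theta}{A_t}>-1\text{ for all }t\in\calT\}.
\]
Adding an element of $\eps^2\Omega$ to a parameter increases its loss by at most $\eps$ on each retained example. This leads to a deterministic inequality.

\begin{proposition}\label{prop:regret}
For every $u\in\R^d$,
\[
-\log\int\prod_{t\in\calT}\sigma(\ip{\theta}{A_t})\,\pi(\rmd\theta)\leq\sum_{t\in\calT}\ell(\ip{u}{A_t})+G(u)+2d\log\frac1\eps+\eps N+\log\frac{1}{\pi(\Omega)}.
\]
\end{proposition}

The term $G(u)$ replaces the squared norm that a Gaussian prior would produce. Apart from the ridge, it is at most $\eps$ times the loss of $u$ on the first $m$ examples. It is therefore of order $d$ for any $u$ which does better than the zero vector, however large $u$ may be. The last term is controlled because the screening vector was itself drawn from $\pi$.

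\begin{proposition}\label{prop:entropy}
Under the assumptions of Theorem \ref{thm:main}, if $176\eps\leq1$, then
\[
\E[N-|\calT|]\leq176\,\eps N,\qquad \E\Big[\log\frac{1}{\pi(\Omega)}\Big]\leq176\,\eps N\log\frac1\eps.
\]
\end{proposition}

\section{Minimax analysis}\label{sec:minimax}

\subsection{The lower bound}

The logarithm in Theorem \ref{thm:main} is necessary, even for separable data and unlimited computation. The construction is of a standard type: it hides a few positive labels among many rarely observed points.

\begin{theorem}\label{thm:lower}
Let $n\geq d\geq3$. For every estimator $\fhat$, possibly randomised, there is a finitely supported distribution on $\mathbb{Z}^d\times\{-1,1\}$ such that $\inf_\theta\calR(\theta)=0$ and
\[
\E[\calR(\fhat)]\geq\frac{d\log(en/d)}{100\,n}.
\]
\end{theorem}

\subsection{Comparison with the sequential setting}

The norm-free regret bounds of \cite{QRZ24} require all the covariates to be known in advance. For exchangeable sequences, such as an arbitrary data set read in random order, we can dispense with this knowledge at the price of one more logarithm.

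\begin{proposition}\label{prop:online}
Let $(X_t,Y_t)_{t\leq T}$ be exchangeable, with $T\geq d$. Set $\fhat_t=1/2$ for $t\leq d$. For $t>d$, let $\fhat_t$ be the estimator \eqref{eq:estimator} trained on the first $t-1$ pairs. Then
\[
\E\bigg[-\sum_{t=1}^T\log\fhat_t(Y_t|X_t)-\inf_{\theta\in\R^d}\sum_{t=1}^T\ell(\ip{\theta}{A_t})\bigg]\leq180\,d\log^2(eT/d).
\]
\end{proposition}

\section{Computation of the estimator}\label{sec:time}

Suppose that the covariates are rational. Let $b\geq1$ be the least integer such that the numerators and denominators of all the coordinates of $X_1,\ldots,X_{n+1}$ are at most $2^b$ in absolute value. This integer is read from the input, and nothing is assumed about its distribution. By Lemma \ref{lemma:kappa}, the choice
\begin{equation}\label{eq:lambda}
\lambda=\frac{2^{-3bd^2}}{d(n+1)}
\end{equation}
is admissible. The estimator then only requires $J+1\leq2(n+1)^2+2$ draws from log-concave measures.

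\begin{theorem}\label{thm:time}
With the choice \eqref{eq:lambda}, there is a randomised algorithm which runs in time polynomial in $n$, $d$ and $b$, and whose expected loss exceeds that of \eqref{eq:estimator} by at most $3\eps$, for every input and either test label. In particular, it satisfies \eqref{eq:main} with $360$ in place of $356$.
\end{theorem}

\begin{remark}[Training once]
If an upper bound on $b$ is known beforehand, as with any fixed number format, we may use it in \eqref{eq:lambda}. The vectors $\theta_1,\ldots,\theta_J$ then do not depend on the test point, and $\fhat$ is a fixed mixture of $J$ logistic models and the constant $1/2$.
\end{remark}

\section{Conclusion}

We have extended the trace bound and the rank-one deletion property of leverage scores to a one-sided, non-Gaussian setting. This yields a polynomial-time estimator for logistic regression which is minimax optimal, up to a constant, over all distributions and all parameters. The result has limits. It holds in expectation only, whereas deviation bounds are known under norm constraints \cite{HZC23}. It concerns two classes, since the proof of Proposition \ref{prop:deletion} is one-dimensional. Finally, the constants are large and the algorithm relies on general-purpose samplers, so we make no claim about its practical speed.

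\appendix

\section{Additional remarks}\label{app:remarks}

\subsection{Interpretation of the score}

For a convex function $\rho$, consider a density proportional to $\exp(-\sum_j\rho(z_j))$ times a ridge factor, and the quantity $\mathrm{Cov}(\rho'(z_i),z_i)$. For $\rho(z)=z^2/2$ and a quadratic ridge, it equals $h_i$. For $\rho(z)=z_-$, it equals $\Pb(z_i\geq0)\E[(z_i)_-]+\Pb(z_i<0)\E[(z_i)_+]$, which is \eqref{eq:omega} up to the factor $\Pb(z_i\geq0)$ in the first term. In both cases the trace bound comes from an integration by parts.

\subsection{The separable case}

Suppose that, almost surely, some $\theta$ satisfies $\ip{\theta}{a_i}>0$ for all $i\leq m$. Apply Proposition \ref{prop:coverage} to the vectors $sa_i$ and let $s\to\infty$. By dominated convergence, the law of $\theta_0/\|\theta_0\|$ tends in total variation to the uniform law on the separating directions. A uniformly random separating direction $\theta$ therefore satisfies $\Pb(\ip{\theta}{a_{m+1}}<0)\leq88d/(m+1)$. Unlike the Bayesian analysis of this rule in \cite{HKS94}, the bound does not require the true direction to be drawn from the prior.

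\section{Technical lemmas}\label{app:lemmas}

We use Pr\'ekopa's theorem \cite{Pre73}: marginals of log-concave functions are log-concave. In particular, a non-zero linear form of a vector with a log-concave density has a log-concave density and a log-concave distribution function. The first lemma is the core of the paper.

\begin{lemma}\label{lemma:1d}
Let $g$ be a log-concave probability density on $\R$, with distribution function $F$. Let $Z$ have the density $p(z)=g(z)e^{-z_-}/c$, where $c$ is the normalising constant. Then
\[
F(-1)\leq16e\,\big(\E[Z_-]+\Pb(Z<0)\E[Z_+]\big).
\]
\end{lemma}

The second lemma is a form of Hoffman's bound \cite{Hof52}. It is only used to dispose of the ridge.

\begin{lemma}\label{lemma:kappa}
Let $L(\theta)=\sum_{i=1}^{n+1}\ell(\ip{\theta}{A_i})$. There exists $u\in\R^d$ such that
\[
L(u)\leq\inf_{\theta\in\R^d}L(\theta)+1,\qquad\|u\|\leq\sqrt d\,(n+1)/\kappa.
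\]
Moreover, for rational covariates and $b$ as in Section \ref{sec:time}, we have $\kappa\geq2^{-3bd^2}$.
\end{lemma}

The last lemma is the polynomial-time sampling theorem for log-concave densities, rounding step included, in the form that we need. We quote it without proof.

\begin{lemma}[Log-concave sampling, \cite{AK91,LV06,LV07}]\label{lemma:sampling}
Let $\Lambda,R\geq2$ and $\xi,\rho\in(0,1)$. Let $\Phi:\R^d\to\R$ be convex and $\Lambda$-Lipschitz, and given by an oracle that evaluates it to any prescribed precision. Assume that the probability measure $\mu\propto e^{-\Phi}$ satisfies $\int\|\theta\|^2\mu(\rmd\theta)\leq R^2$. One can generate a rational point which, under a suitable coupling, lies within distance $\rho$ of a $\mu$-distributed vector with probability at least $1-\xi$. The number of oracle calls and of bit operations is polynomial in $d$, $\log\Lambda$, $\log R$, $\log(1/\rho)$ and $1/\xi$.
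\end{lemma}

\section{Proofs}\label{app:proofs}

\begin{proof}[Proof of Lemma \ref{lemma:1d}]
Set $q=F(-1)$, $\mu=\E[Z_+]$ and $\omega=\E[Z_-]+\Pb(Z<0)\mu$. We may assume that $q>0$. We may also assume that $\E[Z_-]\leq1/8$, since otherwise $16e\,\omega>1$.

Let $t=4\mu$. By Markov's inequality, $\Pb(Z<-1/2)\leq1/4$ and $\Pb(Z>t)\leq1/4$ (the latter probability is zero if $\mu=0$). Since $g\geq cp$, it follows that
\begin{equation}\label{eq:bulk}
F(t)-F(-1/2)\geq c\,\Pb(-1/2\leq Z\leq t)\geq c/2.
\end{equation}
The function $\log F$ is finite and concave on $[-1,\infty)$, with derivative $g/F$ almost everywhere. Hence, for almost every $z\in[-1,-1/2]$,
\[
\frac{g(z)}{F(z)}\geq\frac{\log F(t)-\log F(z)}{t-z}\geq\frac{1-F(z)/F(t)}{t+1}\geq\frac{F(t)-F(z)}{t+1}\geq\frac{c}{2(t+1)}.
\]
We used in turn concavity, the inequality $\log x\geq1-1/x$, the bound $F(t)\leq1$, and \eqref{eq:bulk}. On this interval $F(z)\geq q$ and $e^{-z_-}\geq1/e$, so that $p(z)\geq q/(2e(t+1))$. Integrating,
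\[
r\coloneqq\Pb(-1\leq Z\leq-1/2)\geq\frac{q}{4e(4\mu+1)}.
\]
Finally, $\E[Z_-]\geq r/2$ and $\Pb(Z<0)\geq r$. Therefore $\omega\geq r(1/2+\mu)\geq r(4\mu+1)/4\geq q/(16e)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lemma:kappa}]
Let $M=n+1$. Since $L(0)=M\log2$, we can choose $\theta$ with $L(\theta)\leq\min(\inf L+1/2,\,M\log2)$. By \eqref{eq:loss}, $\ip{\theta}{A_i}\geq-M$ for all $i$. Set $c_i=\min(\ip{\theta}{A_i},M)$, so that $|c_i|\leq M$. The polyhedron $\{v:\ip{v}{A_i}\geq c_i\text{ for all }i\}$ contains $\theta$. Let $u$ be its point of least norm. By \eqref{eq:loss},
\[
L(u)\leq\sum_i\ell(c_i)\leq L(\theta)+Me^{-M}\leq\inf L+1.
\]
By the Karush--Kuhn--Tucker conditions, $u$ lies in the span of the vectors $A_i$ whose constraints are active. If $u\neq0$, extract from these a basis $(A_i)_{i\in S}$ of their span. The matrix with rows $(A_i)_{i\in S}$ maps $u$ to $(c_i)_{i\in S}$, and $u$ belongs to its row space. Changing the signs of rows preserves singular values, so $\kappa\|u\|\leq\|(c_i)_{i\in S}\|\leq\sqrt d\,M$.

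For the second claim, take a matrix with $k\leq d$ linearly independent rows among the $X_i$. It has a non-zero $k\times k$ minor. Multiplying this minor by the denominators of its $k^2$ entries gives an integer, so its absolute value is at least $2^{-bd^2}$. By the Cauchy--Binet formula, the product of the singular values is at least $2^{-bd^2}$ too. Each singular value is at most the Frobenius norm, hence at most $d2^b$. The smallest one is thus at least $2^{-bd^2}(d2^b)^{-d}\geq2^{-3bd^2}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trace}]
Expectations are taken under $\pi_\bfa$. The function $G_\bfa$ is Lipschitz and $e^{-G_\bfa}$ decays exponentially. Integration by parts thus gives $\E[\nabla G_\bfa(\theta)]=0$ and $\E[\ip{\theta}{\nabla G_\bfa(\theta)}]=d$. Almost everywhere,
\[
\nabla G_\bfa(\theta)=\lambda\frac{\theta}{\|\theta\|}-\sum_i\mathbf{1}_{z_i<0}\,a_i,\qquad\ip{\theta}{\nabla G_\bfa(\theta)}=G_\bfa(\theta).
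\]
The two identities therefore read
\begin{equation}\label{eq:ibp}
\sum_i\Pb(z_i<0)\,a_i=\lambda\,\E\Big[\frac{\theta}{\|\theta\|}\Big],\qquad\lambda\,\E\|\theta\|+\sum_i\E[(z_i)_-]=d.
\end{equation}
Taking the inner product of the first one with $\E[\theta]$, we get $\sum_i\Pb(z_i<0)\E[z_i]\leq\lambda\E\|\theta\|$. Since $(z_i)_+=z_i+(z_i)_-$,
\[
\sum_i\Pb(z_i<0)\E[(z_i)_+]\leq\lambda\E\|\theta\|+\sum_i\E[(z_i)_-]=d.
\]
The second identity in \eqref{eq:ibp} also gives $\sum_i\E[(z_i)_-]\leq d$. Adding the two bounds concludes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:deletion}]
If $a_i=0$, both sides vanish. Otherwise, $z_i=\ip{\theta}{a_i}$ has a log-concave density $g$ under $\pi_{\bfa\setminus i}$. As $\rmd\pi_\bfa/\rmd\pi_{\bfa\setminus i}$ is proportional to $e^{-(z_i)_-}$, the density of $z_i$ under $\pi_\bfa$ is proportional to $g(z)e^{-z_-}$. Lemma \ref{lemma:1d} applies, and $16e<44$.
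\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:coverage}]
Compute the scores of the augmented family $(a_1,\ldots,a_{m+1})$. They are exchangeable, so Proposition \ref{prop:trace} gives $\E[\omega_{m+1}]\leq2d/(m+1)$. By Proposition \ref{prop:deletion}, the conditional probability of $\{\ip{\theta_0}{a_{m+1}}\leq-1\}$ given this family is at most $44\,\omega_{m+1}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:regret}]
Let $L_\calT(\theta)=\sum_{t\in\calT}\ell(\ip{\theta}{A_t})$. Since $G$ is nonnegative, subadditive and positively homogeneous, $G(u+\eps^2v)\leq G(u)+G(v)$ for all $v$. If $v\in\Omega$ and $t\in\calT$, then $\ip{\eps^2v}{A_t}_-\leq\eps$, so \eqref{eq:loss} gives $L_\calT(u+\eps^2v)\leq L_\calT(u)+\eps N$. We change variables through $\theta=u+\eps^2v$ and restrict the integral to $v\in\Omega$:
\[
\int_{\R^d}e^{-L_\calT(\theta)-G(\theta)}\,\rmd\theta\geq\eps^{2d}\,e^{-L_\calT(u)-\eps N-G(u)}\int_\Omega e^{-G(v)}\,\rmd v.
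\]
It remains to divide by $\int_{\R^d}e^{-G}$ and to take logarithms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:entropy}]
Applying an independent uniform permutation to an exchangeable sample does not change its law. We may thus condition on the unpermuted sample, and assume that the data are a fixed list of $n+1$ pairs in uniformly random order. Being symmetric, $\lambda$ is then a constant.

For $t=m+1,\ldots,n+1$, let $B_t(\theta)$ be the indicator of $\{\eps\ip{\theta}{A_t}\leq-1\}$, and set $p_t=\int B_t\,\rmd\pi$. The family $(\eps A_1,\ldots,\eps A_m,\eps A_t)$ is exchangeable, so Proposition \ref{prop:coverage} yields
\[
\E[p_t]=\Pb(t\notin\calT)\leq\frac{88d}{m+1}\leq176\eps.
\]
Summing over $t$ proves the first claim.

For the second one, fix the ordered data and write $B=(B_{m+1},\ldots,B_{n+1})$. Every $\theta$ such that $B(\theta)=B(\theta_0)$ belongs to $\Omega$. Since $\theta_0\sim\pi$, the expectation over $\theta_0$ of $-\log\pi(\{\theta:B(\theta)=B(\theta_0)\})$ is the Shannon entropy of $B(\theta_0)$. By subadditivity of the entropy, it is at most $\sum_t\varphi(p_t)$. We now average over the order and use that $\varphi$ is concave and increasing:
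\[
\E\Big[\log\frac1{\pi(\Omega)}\Big]\leq\sum_t\varphi(\E[p_t])\leq N\varphi(176\eps)\leq176\,\eps N\log\frac1\eps.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\fhat\geq\eps/2$, the loss never exceeds $\log(2/\eps)$. This proves the theorem if $176\eps>1$, so we assume that $176\eps\leq1$. As in the previous proof, we may suppose that the data are a fixed list in uniformly random order, and that $\lambda$ is constant. Let $L_*$ be the infimum appearing in \eqref{eq:main}, and let $u$ be given by Lemma \ref{lemma:kappa} for this list. Both are now deterministic. For every $t$,
\begin{equation}\label{eq:u}
\E[\ell(\ip{u}{A_t})]\leq L_*+\frac1{n+1}\leq\min(L_*+\eps,\,1),
\end{equation}
where we used $L_*\leq\log2$ and $n+1\geq176$. By \eqref{eq:admissible}, $\lambda\|u\|\leq1$. Together with \eqref{eq:loss} and \eqref{eq:u}, this gives
\begin{equation}\label{eq:Gu}
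\E[G(u)]\leq1+\eps m\leq1+\eps N.
\end{equation}

\emph{Reduction to a cumulative loss.} For $t=m+1,\ldots,n+1$, set
\[
g_t(y|x)=\int\sigma(y\ip{\theta}{x})\,\pi_t(\rmd\theta),\qquad f_t=\frac\eps2+(1-\eps)g_t,\qquad\bar f=\frac1N\sum_tf_t.
\]
Condition on the data and on $\theta_0$, and evaluate $\fhat$ and $\bar f$ at the test pair. Then $\fhat$ has mean $\bar f$. Because $\sigma^2\leq\sigma$, its variance is at most $\bar f/J$. Using $\log x\leq x-1$ and $\fhat\geq\eps/2$,
\[
\E\Big[\log\frac{\bar f}{\fhat}\Big]\leq\E\Big[\frac{\bar f-\fhat}{\fhat}\Big]=\E\Big[\frac{\bar f-\fhat}{\bar f}\Big]+\E\Big[\frac{(\bar f-\fhat)^2}{\bar f\,\fhat}\Big]\leq\frac{2}{\eps J}\leq\eps.
\]
Next, $f_t$ depends only on the first $t-1$ pairs and on $\theta_0$, whose conditional law depends only on the first $m$ pairs. Exchanging the pairs $t$ and $n+1$ shows that $f_t$ has the same expected loss on both. By Jensen's inequality,
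\begin{equation}\label{eq:batch}
\E[-\log\fhat(Y_{n+1}|X_{n+1})]\leq\eps+\frac1N\sum_{t=m+1}^{n+1}\E[-\log f_t(Y_t|X_t)].
\end{equation}

\emph{The cumulative loss.} If $t\notin\calT$, we use $-\log f_t\leq\log(2/\eps)$. If $t\in\calT$, we use $-\log f_t\leq-\log g_t-\log(1-\eps)\leq-\log g_t+2\eps$. The posterior is updated exactly at the retained indices, so \eqref{eq:chain} applies to the subsequence indexed by $\calT$. By Proposition \ref{prop:regret} and the nonnegativity of $\ell$,
\[
-\sum_{t=m+1}^{n+1}\log f_t(Y_t|X_t)\leq\sum_{t=m+1}^{n+1}\ell(\ip{u}{A_t})+G(u)+3\eps N+2d\log\frac1\eps+(N-|\calT|)\log\frac2\eps+\log\frac1{\pi(\Omega)}.
\]
We take expectations, divide by $N$, and apply \eqref{eq:u}, \eqref{eq:Gu} and Proposition \ref{prop:entropy}. Since $1/N\leq d/N\leq2\eps$, the right-hand side of \eqref{eq:batch} is at most
\[
\eps+(L_*+\eps)+3\eps+3\eps+4\eps\log\frac1\eps+176\,\eps\log\frac2\eps+176\,\eps\log\frac1\eps\leq L_*+130\,\eps+356\,\eps\log\frac1\eps.
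\]
This is at most $L_*+356\,\varphi(\eps)$, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Let $k=\lfloor d/3\rfloor$ and $K=\lceil4n/k\rceil$, so that $d/5\leq k\leq d/3$ and $K\leq5n/k$. Split the first $3k$ coordinates into $k$ blocks of three. For $r\leq k$ and $1\leq j\leq K$, let $x_{r,j}$ be equal to $(1,j,j^2)$ on block $r$ and to zero elsewhere. Let $X$ be uniform on these $kK$ points. Given $I\in\{1,\ldots,K\}^k$, assign the label $+1$ to $x_{r,j}$ if $j=I_r$, and $-1$ otherwise. The vector $\theta$ whose block $r$ is $(1/2-I_r^2,\,2I_r,\,-1)$ satisfies $\ip{\theta}{x_{r,j}}=1/2-(j-I_r)^2$. Its multiples have risks tending to zero, so $\inf_\theta\calR(\theta)=0$.

Now draw $I$ uniformly. Let $U_r$ be the set of those $j$ for which $x_{r,j}$ is absent from the training sample, and let $E_r=\{I_r\in U_r,\ |U_r|\geq K/2\}$. We have $\Pb(I_r\notin U_r)\leq n/(kK)\leq1/4$. By Markov's inequality, block $r$ receives more than $K/2$ observations with probability at most $2n/(kK)\leq1/2$. Hence $\Pb(E_r)\geq1/4$.

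The event $E_r$ is determined by the training sample, since $I_r\in U_r$ means that no positive label was seen in block $r$. On this event, $I_r$ is conditionally uniform on $U_r$. For $j\in U_r$, the conditional expected loss of any prediction at $x_{r,j}$ is at least the entropy of a Bernoulli variable with parameter $1/|U_r|$, hence at least $\log(|U_r|)/|U_r|$. Summing over $j$ and $r$, the risk averaged over $I$ is at least
\[
\frac1{kK}\sum_{r=1}^k\Pb(E_r)\log\frac K2\geq\frac{\log(K/2)}{4K}\geq\frac{k\log(2n/k)}{20\,n}\geq\frac{d\log(en/d)}{100\,n}.
\]
The same bound therefore holds for at least one value of $I$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:online}]
Condition on the list of the $T$ pairs, read in uniformly random order, and fix $\theta$. Let $\bar L$ be the average loss of $\theta$ over the list. Its average loss over the first $t$ pairs has expectation $\bar L$. By Theorem \ref{thm:main}, the expected loss at a time $t>d$ is thus at most $\bar L+360\,\varphi(d/t)$. The function $s\mapsto\log(es)/s$ decreases on $[1,\infty)$, so
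\[
d\log2+360\sum_{t=d+1}^T\varphi(d/t)\leq d\log2+360\,d\int_1^{T/d}\frac{\log(es)}{s}\,\rmd s\leq180\,d\log^2(eT/d).
\]
We conclude by taking the infimum over $\theta$ and averaging over the list.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:time}]
Each of the measures $\pi$ and $\pi_t$ is proportional to $e^{-\Phi}$, where $\Phi$ is the sum of $G$ and of at most $n-m$ logistic losses. Such a function is convex, is Lipschitz with constant $\Lambda=1+nd2^b$, and can be evaluated to any precision in polynomial time. It satisfies $\lambda\|\theta\|\leq\Phi(\theta)\leq n+\Lambda\|\theta\|$. The second moment of the measure is therefore at most
\[
R^2\coloneqq\frac{\int\|\theta\|^2e^{-\lambda\|\theta\|}\,\rmd\theta}{e^{-n}\int e^{-\Lambda\|\theta\|}\,\rmd\theta}=e^n\Big(\frac\Lambda\lambda\Big)^d\,\frac{d(d+1)}{\lambda^2},
\]
and $\log R$ is polynomial in $n$, $d$ and $b$. We run the four steps with the sampler of Lemma \ref{lemma:sampling}, taking
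\[
\xi=\frac{\eps^2}{2(J+1)},\qquad\rho=\frac{\eps^2}{2n\Lambda d\,2^b}.
\]
The screening tests are performed in exact rational arithmetic, and each sigmoid in \eqref{eq:estimator} is approximated within $\eps^2/2$ by a number in $[0,1]$. The total time is polynomial.

We couple this run with the exact estimator. If the draw of $\theta_0$ succeeds, the two runs retain the same training indices unless the exact $\theta_0$ lies within distance $\rho$ of one of at most $n$ hyperplanes. Since $G$ is $\Lambda$-Lipschitz, the density $\psi$ of a projection of $\theta_0$ on a unit vector satisfies $\psi(s')\geq\psi(s)e^{-\Lambda|s-s'|}$. Integrating in $s'$ gives $\psi\leq\Lambda/2$. The exceptional event thus has probability at most $n\rho\Lambda\leq\eps^2/2$. When the retained indices agree, we use the same mixture components in both runs and couple the remaining $J$ draws.

With probability at least $1-\eps^2$, the indices agree and all $J+1$ draws succeed. The two predictions then differ by at most $\rho\|X_{n+1}\|+\eps^2/2\leq\eps^2$. Both are at least $\eps/2$, so the losses differ by at most $2\eps$. On the complementary event, the loss is at most $\log(2/\eps)$. The expected loss therefore increases by at most $2\eps+\eps^2\log(2/\eps)\leq3\eps$.
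\end{proof}

\end{document}
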